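\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\eps{\varepsilon}
\def\qed{\hfill$\square$\bigskip}
\def\P{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\Vol{\mathrm{Vol}}
\def\vol{\mathrm{vol}}

\title{\textsf{A Short Proof that Few Random Points do not Determine the Volume of a Convex Body}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eldan's theorem that polynomially many uniform random points of a convex body in $\RR^n$ do not suffice to approximate its volume. The proof covers up to $e^{c\sqrt n}$ points and gives an explicit bound on the probability of success. We also show that the exponentially small probability in the quantitative form of Eldan's theorem is false as printed, and that our bound is optimal up to logarithmic factors.
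\end{abstract}

\section{Introduction}

How hard it is to approximate the volume of a convex body $K\subset\RR^n$ depends on how the body is presented. Given a \textbf{membership oracle}, deterministic polynomial algorithms fail badly \cite{BF}, while randomized ones succeed \cite{DFK}. Lov\'asz asked whether the \textbf{random point oracle}, which only supplies independent uniform points of $K$, is also sufficient. Eldan \cite{E} showed that it is not. The purpose of this note is to give a much shorter proof.

We keep the definitions of \cite{E}. An \emph{algorithm of complexity $N$} is a measurable, possibly randomized, rule which assigns a number to $N$ points of $\RR^n$. It is \emph{correct up to $C$ with probability $p$} if, for every convex body $K\subset\RR^n$, its output on $N$ independent uniform points of $K$ lies in $[\Vol(K)/C,\ C\,\Vol(K)]$ with probability at least $p$. There is no restriction on computation.

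\begin{thm}[Eldan]\label{maingen}
Fix $C,p,\kappa>0$. In all sufficiently large dimensions $n$, no algorithm of complexity $O(n^\kappa)$ is correct up to $C$ with probability $p$.
\end{thm}

We deduce it from the following estimate.

\begin{thm}\label{main}
Let $n$ be larger than a universal constant, let $n\le N\le e^{\sqrt n/40}$ and let $C\ge1$. If an algorithm of complexity $N$ is correct up to $C$ with probability $p$, then
$$
p\ \le\ 5000\,\frac{\log(2C)\,\log N}{n}.
$$
In particular, for every fixed $0<\eps<1/2$, an algorithm which reads $e^{n^\eps}$ points can be correct up to $e^{n^\eps}$ only with probability $O(n^{2\eps-1})$.
\end{thm}

The quantitative statement of \cite{E} (Theorem 2 of the arXiv version) has the same form as the last sentence, for some unspecified $\eps>0$, but with probability $e^{-n^\eps}$. We do not prove that bound on the probability, because \emph{it is false for every $\eps>0$}. One can do better by guessing.

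\begin{prop}\label{guess}
Let $n\ge2$, $C\ge2$ and $L=\lceil n\log(8n^4)/\log C\rceil$. There is a randomized algorithm of complexity $n+1$, and a deterministic one of complexity $n+1+L$, which is correct up to $C$ with probability $1/(2L)$.
\end{prop}

Already for $C=2$ this probability is of order $1/(n\log n)$. The slip in \cite{E} is in the last paragraph of the proof, which passes from two families of bodies to $e^{n^{\eps/2}}$ families. The logarithms of the volumes constructed there range over an interval of polynomial length, which has no room for so many separated values. Theorem \ref{main} retains the number of points and the approximation factor claimed in \cite{E}. Together with Proposition \ref{guess}, it determines the best probability of success up to a factor $O(\log n\log N)$, whenever $N>n$ is in the stated range and $2\le C\le e^n$.

\medskip
\textbf{Remark.} A question in \cite{E} concerns the volume radius $\Vol(K)^{1/n}$. By Theorem \ref{main}, $n^\kappa$ points do not determine it up to $1+c_\kappa/\log n$ with probability $1/2$, for a suitable $c_\kappa>0$.

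\medskip
The scale $e^{\sqrt n}$ is familiar from related problems. It appears in the lower bound of Goyal and Rademacher \cite{GR} for learning a convex body from random points, in the upper bound of Klivans, O'Donnell and Servedio \cite{KOS} for learning convex sets under the Gaussian measure, and in Nazarov's random polytopes \cite{N}. We know of no proof of Theorem \ref{maingen} other than that of \cite{E}.

The plan of our proof is Eldan's. One deletes parts of a ball according to a Poisson process, so that distant points survive almost independently. One then arranges that the survival probabilities in different constructions are proportional on a thin outer shell. The samples then look alike, while the volumes, which concentrate by a second moment argument, differ. We carry out this plan with two changes.
\begin{enumerate}
\item We take the deletions from the Gaussian storm model of extreme value theory, due to Smith \cite{S}. This gives a random convex set with $\P(x\in K)=e^{-u(x)}$ \emph{exactly}, whenever $\log u(x)-|x|^2/2$ is convex. The profiles can then be written down in one line. This replaces the envelopes of cones and the expansions of cap measures in Section 3 of \cite{E}.
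\item We bound the density of the sample from below only, by Jensen's inequality. One estimate on the conditional mean of the volume gives both this bound and the concentration of the volume. No exceptional set of sample sequences has to be removed.
\end{enumerate}
Section 2 analyses the deletion process, Section 3 chooses the profiles, and Section 4 proves the three statements above. The only property of a Poisson process that we use is that it misses a set of measure $a$ with probability $e^{-a}$.

\medskip
We end with some notation. In Sections 2 and 3, $n$ and $N$ are as in Theorem \ref{main},
$$
k=128\log N,
$$
and $D\subset\RR^n$ is the closed Euclidean ball of radius $\sqrt k$ centered at the origin. We write $\vol=\Vol/\Vol(D)$. Integrals and densities on $D$ and $D^N$ refer to the uniform probability measures.

\section{The Gaussian Deletion Process}

Call a continuous function $u:D\to(0,n/2]$ \emph{admissible} if $\log u(x)-|x|^2/2$ is convex, and fix such a function. Let $\rho$ be the standard Gaussian density on $\RR^n$. Let $\Pi$ be a Poisson process on $\RR^n\times(0,\infty)$ whose intensity is the Lebesgue measure $\mu$. Define
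$$
A_x=\{(g,z):\ z<u(x)\rho(g-x)\},\qquad K=\{x\in D:\ \Pi\cap A_x=\emptyset\}.
$$
For fixed $g$, the function
$$
x\mapsto\log\big(u(x)\rho(g-x)\big)=\big(\log u(x)-|x|^2/2\big)+\langle g,x\rangle+\log\rho(g)
$$
is continuous and convex. The set $K$ is an intersection of sublevel sets of such functions, one for each point of $\Pi$, so it is compact and convex. It is a convex body whenever $V:=\vol(K)$ is positive.

Since $\mu(A_x)=u(x)$, we have $\P(x\in K)=e^{-u(x)}$ and
$$
v:=\EE V=\int_D e^{-u}\ \ge\ e^{-n/2}.
$$
More generally,
\begin{equation}\label{void}
\P(x_1,\dots,x_j\in K)=\exp\Big(-\mu\Big(\bigcup_{i\le j}A_{x_i}\Big)\Big)\ \ge\ \prod_{i\le j}e^{-u(x_i)}.
\end{equation}
Distant points have almost disjoint sets $A_x$. Indeed, $u\le N$ and $\min(a,b)\le\sqrt{ab}$, so
\begin{equation}\label{overlap}
\mu(A_x\cap A_y)\le N\int_{\RR^n}\sqrt{\rho(g-x)\rho(g-y)}\,dg=Ne^{-|x-y|^2/8},
\end{equation}
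where we used $\sqrt{\rho(g-x)\rho(g-y)}=e^{-|x-y|^2/8}\rho\big(g-\frac{x+y}2\big)$.

The main estimate says that the survival of $N$ given points hardly raises the expected volume.

\begin{lem}\label{cond}
For all $1\le j\le N$ and all $x_1,\dots,x_j\in D$,
$$
\EE\,[\,V\mid x_1,\dots,x_j\in K\,]\le e^{2/N^2}v.
$$
\end{lem}
\textbf{Proof:} Suppose that $y\in D$ is at distance at least $\sqrt k/2$ from every $x_i$. By (\ref{overlap}), $\mu(A_y\cap A_{x_i})\le Ne^{-k/32}=N^{-3}$ for each $i$. The equality in (\ref{void}) therefore gives
$$
\P(y\in K\mid x_1,\dots,x_j\in K)=\exp\Big(-\mu\Big(A_y\setminus\bigcup_{i\le j}A_{x_i}\Big)\Big)\le e^{1/N^2}e^{-u(y)}.
$$
The remaining points $y$ lie in at most $N$ balls of half the radius of $D$. Their measure is thus at most $N2^{-n}\le N^{-2}e^{-n/2}\le N^{-2}v$, since $N^3\le(2/\sqrt e)^n$ for large $n$. Integrating over $y$ bounds the conditional expectation by $(e^{1/N^2}+N^{-2})v\le e^{2/N^2}v$.
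\qed

Now generate $K$ and, if $V>0$, draw $N$ independent uniform points from it. The law of this sample is the measure
$$
P(E)=\EE\big[\mathbf 1_{\{V>0\}}\,V^{-N}\vol(K^N\cap E)\big],\qquad E\subseteq D^N,
$$
whose total mass is at most $1$.

\begin{lem}\label{sample}
(i) $\P(|V-v|>v/2)\le16/N^2$.

\noindent(ii) The density $f$ of $P$ satisfies, for almost every $x=(x_1,\dots,x_N)\in D^N$,
$$
f(x)\ \ge\ e^{-2/N}\prod_{i=1}^N\frac{e^{-u(x_i)}}{v}.
$$
\end{lem}
\textbf{Proof:} (i) By Fubini's theorem and Lemma \ref{cond} with $j=1$,
$$
\EE V^2=\int_D\P(x\in K)\,\EE[V\mid x\in K]\,dx\le e^{2/N^2}v^2.
$$
Hence the variance of $V$ is at most $4v^2/N^2$, and Chebyshev's inequality applies.

(ii) Let $G_x$ be the event $\{x_1,\dots,x_N\in K\}$. By Fubini's theorem, $f(x)=\EE[\mathbf 1_{G_x}\mathbf 1_{\{V>0\}}V^{-N}]$. The factor $\mathbf 1_{\{V>0\}}$ may be dropped for almost every $x$, because $\int\P(G_x\cap\{V=0\})\,dx=\EE[V^N\mathbf 1_{\{V=0\}}]=0$. For such $x$, Jensen's inequality gives
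$$
f(x)=\P(G_x)\,\EE[V^{-N}\mid G_x]\ \ge\ \P(G_x)\,\big(\EE[V\mid G_x]\big)^{-N}.
$$
Bound the first factor by (\ref{void}) and the second by Lemma \ref{cond}.
\qed

\section{Building the Profiles}

Adding a constant $t$ to $u$ would multiply $v$ by $e^{-t}$ and leave $e^{-u}/v$ unchanged. This may destroy admissibility, but it suffices to do it on the outer shell of $D$. Put
$$
m=\frac{n}{16k},\qquad q(x)=|x|^2-k+1,\qquad S=\{x\in D:\ q(x)\ge0\},
$$
and for $0\le t\le m$ define
$$
u_t(x)=\begin{cases}t+m\,e^{q(x)},& x\in S,\\ (t+m)\,e^{q(x)/2},& x\in D\setminus S.\end{cases}
$$

\begin{lem}\label{adm}
For every $t\in[0,m]$, the function $u_t$ is admissible and $u_t\le4m$.
\end{lem}
\textbf{Proof:} Since $q\le1$ on $D$, we have $0<u_t\le(1+e)m\le4m\le n/2$. Moreover,
$$
\log u_t-q/2=F(\max(q,0)),\qquad\text{where } F(s)=\log\big(te^{-s/2}+me^{s/2}\big).
$$
The derivative $F'(s)=\frac12-\frac{t}{t+me^s}$ is nondecreasing, and it is nonnegative for $s\ge0$ because $t\le m$. Thus $F$ is convex and nondecreasing on $[0,\infty)$, and its composition with the convex function $\max(q,0)$ is continuous and convex. Finally, $q/2$ differs from $|x|^2/2$ by a constant.
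\qed

Let $K_t,V_t,v_t,P_t$ be the objects of Section 2 for $u=u_t$. Let $Z=\int_Se^{-u_0}$, and let $Q$ be the law of $N$ independent points with density $\mathbf 1_Se^{-u_0}/Z$. Neither $Z$ nor $Q$ depends on $t$.

\begin{lem}\label{family}
For every $t\in[0,m]$:

\noindent(i) With probability at least $1-16/N^2$, we have $\frac12e^{-t}Z\le V_t\le2e^{-t}Z$.

\noindent(ii) For every measurable $h:D^N\to[0,1]$, we have $\left|\int h\,dP_t-\int h\,dQ\right|\le3/N$.
\end{lem}
\textbf{Proof:} The assumption $N\le e^{\sqrt n/40}$ gives $4m=n/(512\log N)\ge3\log N$. The inner ball is small:
$$
\vol(D\setminus S)=(1-1/k)^{n/2}\le e^{-n/(2k)}=e^{-8m}\le1/2.
$$
On $S$ we have $u_t=u_0+t$, so $e^{-t}Z=\int_Se^{-u_t}\ge\frac12e^{-4m}$. The contribution of $D\setminus S$ to $v_t$ is therefore at most $2e^{-4m}\cdot e^{-t}Z$. Since $2e^{-4m}\le2N^{-3}\le N^{-2}$, we obtain
\begin{equation}\label{vt}
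e^{-t}Z\ \le\ v_t\ \le\ e^{1/N^2}e^{-t}Z.
\end{equation}
Together with Lemma \ref{sample}(i), this proves (i).

By (\ref{vt}), $e^{-u_t}/v_t\ge e^{-1/N^2}\,\mathbf 1_Se^{-u_0}/Z$ on $D$. Lemma \ref{sample}(ii) then shows that $P_t-e^{-3/N}Q$ is a nonnegative measure. Its mass is at most $1-e^{-3/N}\le3/N$, which is also the mass of $Q-e^{-3/N}Q$. The difference of these two nonnegative measures is $P_t-Q$, and (ii) follows.
\qed

\section{Putting the Pieces Together}

\textbf{Proof of Theorem \ref{main}:} Divide the output of the algorithm by $\Vol(D)$, so that it estimates $\vol(K)$. For $t\in[0,m]$, let $h_t(x)$ be the probability that the output on input $x\in D^N$ belongs to the interval
$$
I_t=\Big[\frac{e^{-t}Z}{2C},\ 2Ce^{-t}Z\Big].
$$
On the event of Lemma \ref{family}(i), $K_t$ is a convex body and every correct answer for it lies in $I_t$. Hence $\int h_t\,dP_t\ge p-16/N^2$, and by Lemma \ref{family}(ii),
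$$
p\ \le\ \int h_t\,dQ+\frac4N\qquad\text{for every } t\in[0,m].
$$
A given number belongs to $I_t$ only for $t$ in an interval of length at most $2\log(2C)$. So $\int_0^mh_t(x)\,dt\le2\log(2C)$ for every $x$, and averaging over $t$ yields
$$
p\ \le\ \frac{2\log(2C)}{m}+\frac4N\ =\ 4096\,\frac{\log(2C)\log N}{n}+\frac4N.
$$
As $N\ge n$, this implies the stated bound. For the last assertion take $C=e^{n^\eps}$ and $N=\lfloor e^{n^\eps}\rfloor$.
\qed

\noindent\textbf{Proof of Theorem \ref{maingen}:} We may assume $C\ge1$. An algorithm may ignore part of its input, so for large $n$ we may take its complexity to be $N=\lceil n^{\kappa+1}\rceil$. Theorem \ref{main} gives $p=O(\log n/n)$, which fails for large $n$.
\qed

It remains to justify the claim that the probability cannot be made exponentially small. This is not used in the proofs above.

\medskip
\noindent\textbf{Proof of Proposition \ref{guess}:} Let $X_0,\dots,X_n$ be the random points of $K$, and let $\Delta$ be the volume of their convex hull. We claim that with probability at least $1/2$,
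\begin{equation}\label{simplex}
\Delta\le\Vol(K)\le(8n^4)^n\Delta.
\end{equation}
The first inequality always holds. The claim is affine invariant, so by John's theorem \cite{J} we may assume that $B\subseteq K\subseteq nB$, where $B$ is the Euclidean unit ball. For any hyperplane $H$, the body $K$ contains a point at distance at least $1$ from $H$. The cone from this point over $K\cap H$ shows that $\Vol_{n-1}(K\cap H)\le n\Vol(K)$. Consequently, a uniform point of $K$ falls within distance $\delta=1/(4n^2)$ of a given hyperplane with probability at most $2n\delta=1/(2n)$.

The affine span of $X_0,\dots,X_{i-1}$ lies in a hyperplane for each $1\le i\le n$. So with probability at least $1/2$, every such $X_i$ is at distance at least $\delta$ from the span of its predecessors. In that case $\Delta\ge\delta^n/n!\ge(4n^3)^{-n}$. Since $\Vol(K)\le(2n)^n$, this proves (\ref{simplex}).

The algorithm outputs $C^J\Delta$, where $J$ is uniform on $\{1,\dots,L\}$ and independent of $X_0,\dots,X_n$. When (\ref{simplex}) holds, some $j\in\{1,\dots,L\}$ satisfies $C^{j-1}\Delta\le\Vol(K)\le C^j\Delta$, and the output is correct if $J=j$. The probability of success is thus at least $1/(2L)$. For the deterministic version, read $L$ further points and let $J$ be the index of the one with the largest first coordinate.
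\qed

\end{document}
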